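# A Simple Analysis of RANKING for Online Vertex-Weighted Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Williamson [JW20] proved that a generalization of RANKING is 0.6629-competitive for online vertex-weighted bipartite matching in the random arrival model. The algorithm is specified by a function $g$ on the unit square, which they obtain from a linear program and verify by a large computation. The later improvements are also computer-assisted. In this paper we give a short proof that needs no computer. We show that the linear function $g(x,y)=\frac12(1+x-y)$ gives a competitive ratio of at least $\frac56-\frac1{3\sqrt5}>0.6842$. The calculation comes down to maximizing two quadratics and a piecewise cubic, each in one variable.

## 1 Introduction

An instance of the *online vertex-weighted bipartite matching* problem is a bipartite graph $G=(U,V,E)$ with a weight $w_v\ge0$ for each $v\in V$. The *offline* vertices $V$ are present from the start. The *online* vertices $U$ arrive one by one, each with its edges, and each must immediately be matched to an unmatched neighbor or be left unmatched for good. The weight of a matching is the total weight of the offline vertices it covers. An algorithm has *competitive ratio* at least $\Gamma$ if, on every instance, the expected weight of its matching is at least $\Gamma$ times the maximum weight of a matching.

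Karp, Vazirani, and Vazirani [KVV90] introduced the unweighted problem and showed that their RANKING algorithm has the optimal ratio $1-\frac1e$ when an adversary chooses the arrival order. Aggarwal, Goel, Karande, and Mehta [AGKM11] extended this result to vertex weights, and Devanur, Jain, and Kleinberg [DJK13] gave a short primal-dual proof of both results. In the *random arrival model* of Goel and Mehta [GM08], the order is uniformly random. For unweighted graphs in this model, Karande, Mehta, and Tripathi [KMT11] proved a ratio of 0.653 for RANKING, and Mahdian and Yan [MY11] proved 0.696.

Huang, Tang, Wu, and Zhang [HTWZ19] were the first to beat $1-\frac1e$ with vertex weights and random arrivals. In their generalization of RANKING, each offline vertex $v$ has a random rank $y_v\in[0,1]$ and each online vertex $u$ has a random arrival time $y_u\in[0,1]$. The vertex $u$ takes the unmatched neighbor $v$ with the largest value of $w_v(1-g(y_v,y_u))$. With an explicit function $g$, they obtain a ratio of 0.6534.

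Jin and Williamson [JW20] raised this to 0.6629. They extend the bound of Huang et al. to a larger class of functions, choose $g$ by linear programming, control the discretization error, and evaluate the bound in two days on 64 cores. They also show that this bound cannot exceed 0.6688 on their class. Peng and Tang [PT25] reached 0.6862 by solving linear programs for a stronger bound that Huang et al. had suggested. More recently they reached 0.698 [PT26], using a 240-step function and a maximum-flow computation. To our knowledge, 0.6534 is the best ratio that has been proved without a computer.

We prove the theorem of Jin and Williamson by hand, with the larger constant $\frac56-\frac1{3\sqrt5}>0.6842$. We use the same algorithm with
$$g(x,y)=\tfrac12(1+x-y),$$
so that $u$ simply maximizes $w_v(1-y_v+y_u)$. This function violates the conditions $\partial g/\partial x\le g$ and $\partial g/\partial y\ge g-1$ imposed in [HTWZ19, JW20], and the limit of 0.6688 does not apply to it. Our constant is below those of Peng and Tang; the contribution is the simplicity of the proof.

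The framework is not new. The sharing of weights and Lemma 1 come from [DJK13]. The thresholds of Lemma 2 come from [HTWZ19], and we use them in essentially the form given in [PT25]. We reprove all of this. What we add is the linear choice of $g$ and an inequality (Lemma 4) that separates the two threshold curves, so that each can be optimized one point at a time. This inequality can be viewed as a closed-form counterpart of the flow certificate of [PT26].

The paper is structured as follows. Section 2 describes the algorithm and reduces its analysis to a single edge. Section 3 defines the thresholds for that edge, and Section 4 completes the proof. The remaining sections are not needed for the competitive ratio. In Section 5 we show that the general bound of Jin and Williamson also follows quickly from the thresholds. Section 6 shows that our calculation loses nothing, and Section 7 concludes.

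## 2 Background

Every vertex $z\in U\cup V$ has an independent uniform value $y_z\in[0,1]$, and the online vertices arrive in increasing order of their values. This is the form of the model used in [HTWZ19, JW20]. Given a random order and $|U|$, the algorithm can produce the arrival times itself by sorting $|U|$ uniform samples.

When $u$ arrives, each unmatched neighbor $v$ makes it the *offer* $w_v(1-g(y_v,y_u))$. The vertex $u$ is matched to the neighbor with the largest offer, and ties are broken by a fixed order on $V$. Except in Section 5, $g(x,y)=\frac12(1+x-y)$. Note that $g$ takes values in $[0,1]$, increases in $x$, and decreases in $y$.

If $u$ is matched to $v$, we divide $w_v$ into the *shares*
$$\alpha_u=w_v(1-g(y_v,y_u)),\qquad \alpha_v=w_v\,g(y_v,y_u).$$
Unmatched vertices have share zero. The shares are nonnegative and add up to the weight of the algorithm's matching. Hence the competitive ratio is at least $\Gamma$ provided that
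$$\mathbb E[\alpha_u+\alpha_v]\ge\Gamma w_v\qquad\text{for all }(u,v)\in E, \tag{1}$$
as we see by summing (1) over the edges of an optimal matching.

We will compare the run on $G$ with runs in which a vertex is deleted and all other values stay the same.

**Lemma 1.** *Let $u\in U$ and $v\in V$. At every time, the set of unmatched offline vertices in the run on $G$ contains the corresponding set for $G-v$, and is contained in the corresponding set for $G-u$.*

*Proof.* Suppose the same online vertex arrives in two runs whose unmatched sets satisfy $S\subseteq S'$. If its choice from $S'$ lies in $S$, then this is also its choice from $S$. So the inclusion survives the arrival. Both claimed inclusions hold at the start. The only arrival that is not common to the two runs being compared is that of $u$ in the second claim, and it can only shrink the smaller set. ∎

## 3 Finding the Thresholds

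From now on we fix an edge $(u,v)$ and the values of all other vertices. We write $x=y_v$ and $y=y_u$, and we regard $\alpha_u$ and $\alpha_v$ as functions of $(x,y)\in[0,1]^2$. Since (1) is trivial when $w_v=0$, we scale the weights so that $w_v=1$. We ignore events of probability zero, such as two equal arrival times.

**Lemma 2.** *There are numbers $\gamma,\tau\in[0,1]$ and functions $\theta,\sigma:[0,1]\to[0,1]$, with $\theta(y)=1$ for $y>\tau$ and $\sigma(x)=1$ for $x>\gamma$, such that:*

- *(a) if $y<\tau$, then $\alpha_u\ge1-g(\theta(y),y)$;*
- *(b) if $x<\gamma$, then $\alpha_v\ge g(x,\sigma(x))$;*
- *(c) if $x<\theta(y)$ and $y<\sigma(x)$, then $u$ is matched to $v$, so that $\alpha_u+\alpha_v=1$.*

*Proof.* (a) Let $a(y)$ be the largest offer that $u$ receives in the run on $G-v$, or zero if it receives none. Thus $a(y)$ is the maximum of $\frac12w_z(1-y_z+y)$ over the neighbors $z$ of $u$ that are still unmatched at time $y$ in the run on $G-u-v$. As $y$ grows, this set of neighbors shrinks and each ratio $(1-y_z+y)/y$ is nonincreasing. So $a(y)/y$ is nonincreasing. Since $1-g(1,y)=y/2$, there is a $\tau\in[0,1]$ such that
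$$a(y)\ge1-g(1,y)\ \text{ for }y<\tau,\qquad a(y)<1-g(1,y)\ \text{ for }y>\tau. \tag{2}$$
For $y<\tau$, let $\theta(y)$ be the least $t\in[0,1]$ with $1-g(t,y)\le a(y)$. Otherwise let $\theta(y)=1$. By Lemma 1, every offer that $u$ receives in $G-v$ is also made in $G$. Hence $\alpha_u\ge a(y)$, which gives (a).

(b) Let $\sigma(x)$ be the time at which $v$ is matched in the run on $G-u$, or 1 if it is never matched. Until $v$ is matched, this run makes the same choices as the run on $G-u-v$. Lowering $x$ can only raise the offers of $v$, so if $v$ is matched at some rank, then it is matched at every smaller rank. Hence there is a $\gamma\in[0,1]$ such that $v$ is matched in $G-u$ for $x<\gamma$ and unmatched for $x>\gamma$. If $x<\gamma$, then Lemma 1 shows that in $G$ the vertex $v$ is matched no later than time $\sigma(x)$. Since $g$ decreases with time, (b) follows.

(c) The runs on $G$ and $G-u$ agree before time $y$. Since $y<\sigma(x)$, the vertex $v$ is unmatched when $u$ arrives, and all earlier choices are the same as in $G-u-v$. So the offers to $u$ from vertices other than $v$ are at most $a(y)$. Since $x<\theta(y)$, the offer $1-g(x,y)$ of $v$ is strictly larger than $a(y)$. ∎

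## 4 Bounding the Loss

In this section we prove our main result.

**Theorem 3.** *With $g(x,y)=\frac12(1+x-y)$, RANKING has competitive ratio at least $\frac56-\frac1{3\sqrt5}>0.6842$ for online vertex-weighted bipartite matching in the random arrival model.*

Define the *loss* at the point $(x,y)$ to be
$$D(x,y)=2(1-\alpha_u-\alpha_v),$$
where the factor 2 avoids fractions. By (1), it is enough to show that $\iint D\le\frac13+\frac2{3\sqrt5}$, where $\iint$ denotes the integral over the unit square. We write $\theta$ for $\theta(y)$, $\sigma$ for $\sigma(x)$, and $t_+$ for $\max(t,0)$.

### 4.1 Splitting the Loss

The difficulty is that the loss depends on both $\theta$ and $\sigma$. We bound it by a term $A$ that involves only $\theta$ plus a term $B$ that involves only $\sigma$. The idea is that $A$ uses the constant $\tau$ in place of $\sigma$, and $B$ pays for any excess $(\sigma-\tau)_+$; the same is done with the roles reversed.

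Let $A=0$ for $y>\tau$, and for $y<\tau$ let
$$A(x,y)=\begin{cases}\mathbf 1[x\ge\theta]\,(1+\theta-y)&\text{if }x>\gamma,\\[2pt] \mathbf 1[x\ge\theta]\,(\theta-x+\tau-y)+(\theta-\gamma)_+&\text{if }x<\gamma.\end{cases}$$
The function $B$ is obtained by exchanging $(x,\gamma,\theta)$ with $(y,\tau,\sigma)$. That is, $B=0$ for $x>\gamma$, and for $x<\gamma$,
$$B(x,y)=\begin{cases}\mathbf 1[y\ge\sigma]\,(1+\sigma-x)&\text{if }y>\tau,\\[2pt] \mathbf 1[y\ge\sigma]\,(\sigma-y+\gamma-x)+(\sigma-\tau)_+&\text{if }y<\tau.\end{cases}$$

**Lemma 4.** *We have $D\le A+B$ almost everywhere.*

*Proof.* If $x<\theta$ and $y<\sigma$, then $D=0$ by Lemma 2(c), while $A,B\ge0$. So suppose that $x\ge\theta$ or $y\ge\sigma$. There are three cases.

- **$x>\gamma$.** Here $\sigma=1$, so $x\ge\theta$, and therefore $y<\tau$. By Lemma 2(a), $D\le1+\theta-y=A$, and $B=0$.

- **$y>\tau$.** Here $\theta=1$, so $y\ge\sigma$, and therefore $x<\gamma$. By Lemma 2(b), $D\le1+\sigma-x=B$, and $A=0$.

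- **$x<\gamma$ and $y<\tau$.** Lemma 2(a) and (b) together give
$$D\le(\theta-x)+(\sigma-y).$$
If only $x\ge\theta$ holds, then $A+B\ge(\theta-x+\tau-y)+(\sigma-\tau)$, which equals this bound. The case in which only $y\ge\sigma$ holds is symmetric. If both hold, then $A+B$ exceeds the bound by at least $(\tau-y)+(\gamma-x)>0$. ∎

### 4.2 Integrating the Two Terms

**Lemma 5.** *For every function $\theta$ with values in $[0,1]$,*
$$\iint A\le\tau(1-\gamma)\Bigl(1+\gamma-\frac\tau2\Bigr)+\frac{(\tau-\gamma)_+^3}{12}+\frac{(\gamma+\tau-1)_+^3}{6}.$$
*The same bound with $\gamma$ and $\tau$ exchanged holds for $\iint B$.*

*Proof.* Fix $y<\tau$, and let $c=(1-\gamma)(1+\gamma-y)$. If $\theta=\gamma+\delta$ with $\delta\ge0$, then
$$\begin{aligned}\int_0^1A\,dx&=(1-\gamma-\delta)(1+\gamma+\delta-y)+\gamma\delta\\&=c+\delta(y-\gamma)-\delta^2\ \le\ c+\tfrac14(y-\gamma)_+^2.\end{aligned}$$
If $\theta=\gamma-\delta$ with $\delta\ge0$, then
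$$\begin{aligned}\int_0^1A\,dx&=(1-\gamma)(1+\gamma-\delta-y)+\delta(\tau-y)-\tfrac12\delta^2\\&=c+\delta(\gamma+\tau-1-y)-\tfrac12\delta^2\ \le\ c+\tfrac12(\gamma+\tau-1-y)_+^2.\end{aligned}$$
In either case the integral is at most $c+\frac14(y-\gamma)_+^2+\frac12(\gamma+\tau-1-y)_+^2$. Integrating over $0\le y\le\tau$ gives the bound for $A$. The bound for $B$ follows by symmetry. ∎

### 4.3 Computing the Ratio

*Proof of Theorem 3.* Let $s=\gamma+\tau$ and $d=|\gamma-\tau|$. The first terms of the two bounds in Lemma 5 add up to
$$s-\frac{\gamma^2+\tau^2}2-\frac{\gamma\tau s}2=s-\frac{s^2}4-\frac{s^3}8-\frac{d^2(2-s)}8.$$
The second terms add up to $d^3/12$. This is at most $d^2(2-s)/8$, because $s+d=2\max(\gamma,\tau)\le2$. Lemmas 4 and 5 therefore give
$$\iint D\le\phi(s):=s-\frac{s^2}4-\frac{s^3}8+\frac{(s-1)_+^3}3.$$
On $[0,1]$ we have $\phi'(s)=1-\frac s2-\frac{3s^2}8>0$, so the maximum of $\phi$ over $[0,2]$ is attained in $[1,2]$. For $0\le r\le1$,
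$$\phi(2-r)=\frac13+\frac r2-\frac{5r^3}{24}.$$
This is largest at $r=2/\sqrt5$, where it equals $\frac13+\frac2{3\sqrt5}$. Hence
$$\iint(\alpha_u+\alpha_v)=1-\frac12\iint D\ge\frac56-\frac1{3\sqrt5}.$$
Averaging over the values of the other vertices gives (1). ∎

## 5 Recovering the General Bound

On the way to their ratio, Jin and Williamson prove a bound for a whole class of functions $g$. We do not use it, but Lemma 2 gives it a short proof as well.

**Theorem 6** ([JW20], extending [HTWZ19]). *Suppose that*

1. *$g:[0,1]^2\to[0,1]$ is continuous,*
2. *$g$ is nondecreasing in $x$ and nonincreasing in $y$,*
3. *$\partial g/\partial x\le g$,*
4. *$\partial g/\partial y\ge g-1$, and*
5. *$g(1,y)-g(x,y)$ is nonincreasing in $y$ for every $x$.*

*Then the competitive ratio of RANKING is at least the minimum over $\gamma,\tau\in[0,1]$ of*
$$(1-\tau)(1-\gamma)+(1-\tau)\int_0^\gamma g(x,\tau)\,dx+\int_0^\tau\min_{0\le t\le\gamma}\Bigl\{1-g(t,y)+\int_0^tg(x,y)\,dx+\int_t^\gamma g(x,\tau)\,dx\Bigr\}\,dy.$$

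If $g$ is not differentiable, conditions 3 and 4 are understood in integrated form.

*Proof.* Apart from (2), the proof of Lemma 2 uses only conditions 1 and 2. The times $y$ with $g(1,y)=1$ form an initial interval, on which $a(y)\ge1-g(1,y)$ is trivial. At later times,
$$\frac{1-g(y_z,y)}{1-g(1,y)}=1+\frac{g(1,y)-g(y_z,y)}{1-g(1,y)}$$
is nonincreasing in $y$ by conditions 2 and 5, and hence so is $a(y)/(1-g(1,y))$. Thus (2) holds, and Lemma 2 applies.

For $x<\gamma$, let $b(x)=g(x,\sigma(x))$ and $\varepsilon(x)=(g(x,\tau)-b(x))_+$. Conditions 2 and 4 give $\varepsilon(x)\le(\sigma(x)-\tau)_+(1-b(x))$.

Consider first the strip $y>\tau$. Its part with $x>\gamma$ contributes $(1-\tau)(1-\gamma)$ by Lemma 2(c). For $x<\gamma$, Lemma 2(b) and (c) give
$$\int_\tau^1(\alpha_u+\alpha_v)\,dy\ge(1-\tau)b(x)+(\sigma(x)-\tau)_+(1-b(x))\ge(1-\tau)g(x,\tau)+\tau\varepsilon(x).$$

Now fix $y<\tau$, and let $t=\min(\theta,\gamma)$. For $x<\theta$ we have $\alpha_v\ge g(x,y)$, by Lemma 2(c) if $y<\sigma(x)$ and by Lemma 2(b) otherwise. For $t<x<\gamma$ we have $\alpha_v\ge g(x,\tau)-\varepsilon(x)$. Together with Lemma 2(a), this gives
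$$\int_0^1(\alpha_u+\alpha_v)\,dx\ge1-g(\theta,y)+\int_0^\theta g(x,y)\,dx+\int_t^\gamma g(x,\tau)\,dx-\int_0^\gamma\varepsilon(x)\,dx.$$
By condition 3, the expression $1-g(\theta,y)+\int_0^\theta g(x,y)\,dx$ is nondecreasing in $\theta$, so we may replace $\theta$ by $t$. We integrate over $y<\tau$ and add the contribution of the strip. The terms in $\varepsilon$ cancel, and (1) gives the theorem. ∎

We do not reprove the separate computational result of [JW20] that this minimum is always at most 0.6688.

## 6 Limits of the Argument

For our function $g$, no better constant follows from Lemma 2 alone. Take $\gamma=\tau=1-1/\sqrt5$, and let $\theta(t)=\sigma(t)=\min(\gamma,1-\gamma+t)$ for $t<\gamma$. Let $\alpha_u+\alpha_v$ be as small as Lemma 2 permits.

If $x,y<\gamma$ and $x\ge\theta(y)$, then $x\ge1-\gamma>2\gamma-1$, and so $\sigma(x)=\tau>y$. The symmetric statement also holds, and it follows that Lemma 4 is an equality. In Lemma 5, the value $\delta=(\gamma+\tau-1-y)_+$ is the maximizer for every $y<\tau$. Finally, $d=0$ and $s=2-2/\sqrt5$. So every inequality in Section 4 is tight. This limits the analysis only; the algorithm itself may do better.

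## 7 Conclusion

When all weights are equal, the algorithm is the original RANKING algorithm. Theorem 3 therefore also proves by hand that unweighted RANKING is 0.6842-competitive under random arrivals.

We chose $g$ to keep the calculation short, and we do not claim that it is the best choice. It would be interesting to find an explicit function, with an equally short analysis, that matches the ratio of 0.698 in [PT26].

## References

[AGKM11] G. Aggarwal, G. Goel, C. Karande, and A. Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. In *SODA*, 2011.

[DJK13] N. R. Devanur, K. Jain, and R. D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In *SODA*, 2013.

[GM08] G. Goel and A. Mehta. Online budgeted matching in random input models with applications to Adwords. In *SODA*, 2008.

[HTWZ19] Z. Huang, Z. G. Tang, X. Wu, and Y. Zhang. Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals. *ACM Transactions on Algorithms*, 15(3), Article 38, 2019.

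[JW20] B. Jin and D. P. Williamson. Improved analysis of RANKING for online vertex-weighted bipartite matching. arXiv:2007.12823, 2020. Conference version in *WINE*, 2021.

[KMT11] C. Karande, A. Mehta, and P. Tripathi. Online bipartite matching with unknown distributions. In *STOC*, 2011.

[KVV90] R. M. Karp, U. V. Vazirani, and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. In *STOC*, 1990.

[MY11] M. Mahdian and Q. Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. In *STOC*, 2011.

[PT25] B. Peng and Z. G. Tang. Revisiting Ranking for online bipartite matching with random arrivals: The primal-dual analysis. In *EC*, 2025. arXiv:2503.04196.

[PT26] B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
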